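\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}

\title[A variance proof of the attractor property]{A variance proof of the attractor property for one-dimensional interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

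\begin{document}

\begin{abstract}
Jahnel and K\"oppl showed that, for interacting particle systems on $\Z$ with exponentially decaying interactions, every weak limit point of the dynamics is stationary. We give a short proof of this theorem, based on the Cauchy--Schwarz inequality and on the fact that a bounded observable has bounded variance. The proof uses no auxiliary process, change of measure or relative entropy, and it does not need the update regions to have bounded size. With one further lemma it also covers interactions that decay like $\abs{x-y}^{-\beta}$ for $\beta>4$.
\end{abstract}

\maketitle

\section{Introduction}

An interacting particle system on $\Z$ is a Markov process with values in $\Omega=\{0,\dots,q-1\}^{\Z}$ whose generator acts on local functions by
\begin{equation}\label{eq:generator}
\LL f(\eta)=\sum_{\Delta\Subset\Z}\sum_{\xi_\Delta}c_\Delta(\eta,\xi_\Delta)\big[f(\xi_\Delta\eta_{\Delta^c})-f(\eta)\big].
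\end{equation}
Here $\Delta$ runs over the finite non-empty sets of sites, and $c_\Delta(\eta,\xi_\Delta)$ is the rate at which the spins of $\eta$ in $\Delta$ are overwritten by $\xi_\Delta\in\{0,\dots,q-1\}^\Delta$. We write $(S(t))_{t\ge0}$ for the semigroup.

An example to keep in mind is the system with spins $\pm1$ in which the spin at $x$ flips at rate
\begin{equation}\label{eq:example}
\Big[1+\exp\Big(2\eta_x\sum_{y\ne x}J_{x,y}\eta_y\Big)\Big]^{-1}.
\end{equation}
For symmetric $J$ this is a Glauber dynamics. For non-symmetric $J$ it is in general not reversible, and its law could conceivably oscillate forever. We are concerned with two questions.
\begin{enumerate}[\bfseries (Q1)]
\item \textbf{Attractor property:} Is there a direct reason why, in one dimension, all limit points of $\mu S(t)$ as $t\to\infty$ are stationary?
\item \textbf{Range of the interaction:} How fast must the interaction decay for this to hold?
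\end{enumerate}

For finite-range systems the attractor property is due to Mountford \cite{Mou95}, who used a coupling. Ram\'irez and Varadhan \cite{RV96} gave a proof by relative entropy. Jahnel and K\"oppl \cite[Theorem~2.5]{JK26} extended the entropy method to exponentially decaying interactions. They restrict the dynamics to a time-dependent box, write a time shift as a time-dependent speed-up, compute the cost of the speed-up with a Girsanov formula, optimise it, and apply Pinsker's inequality. Some restriction on dimension and range is necessary, since there are time-periodic systems in dimensions $d\ge3$ \cite{JK14} and, with long-range interactions, in $d=1,2$ \cite{JK25}.

Our answer to $\mathbf{(Q1)}$ replaces all of these steps by one differential inequality for the original semigroup. Towards $\mathbf{(Q2)}$, the same inequality handles a range of power laws, a case left open in \cite[Section~7]{JK26}.

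The ingredients are not new. The linear light cone and the decisive role of $\int^\infty\dd s/s=\infty$ come from the entropy method of \cite{RV96,JK26}, and our argument can be viewed as an infinitesimal version of that method. The light-cone estimate is a bound of Lieb--Robinson type \cite{LR72}, and a variant appears in \cite[Lemmas~4.3 and~4.4]{JK26}. Differentiating $S(t-s)[(S(s)f)^2]$ is the standard interpolation of Bakry--\'Emery theory \cite{BGL14}, and it also underlies \cite[Proposition~I.4.4]{Lig05}. Bounds on a rate of change by a variance times a jump rate are known in physics as kinetic uncertainty relations \cite{DB19}. Our contribution is the observation that this interpolation, combined with the light cone, already proves the theorem.

\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} fixes the assumptions and states the results, and Section~\ref{sec:strategy} explains the idea for a finite Markov chain. The complete proof of the theorem of Jahnel and K\"oppl is in Section~\ref{sec:proof}. Section~\ref{sec:power} contains the extension to power laws and is not needed for that proof. Section~\ref{sec:outlook} lists what remains open.

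\section{Setting and main results}\label{sec:setting}

We give $\Omega$ the product topology and use weak convergence on the compact set $\mathcal M_1(\Omega)$ of probability measures. A function is \emph{local} if it depends on finitely many spins. For $f\in C(\Omega)$ let
\[
\delta_x f:=\sup\{\abs{f(\eta)-f(\zeta)}\colon \eta=\zeta\text{ off }x\},
\qquad
D(\Omega):=\Big\{f\in C(\Omega)\colon\sum_{x\in\Z}\delta_xf<\infty\Big\}.
\]

\subsection{Interacting particle systems}
The rates $c_\Delta(\cdot,\xi_\Delta)$ are non-negative and continuous. They need not be translation invariant. The influence of the spin at $y$ on the updates at $x$ is measured by
\[
\gamma(x,y):=\sum_{\Delta\ni x}\sum_{\xi_\Delta}\delta_y\big(c_\Delta(\cdot,\xi_\Delta)\big)\quad\text{for }y\neq x,\qquad\gamma(x,x):=0.
\]
Keeping the labels of \cite{JK26}, we consider the following conditions.
\begin{itemize}
\item[$\mathbf{(L1)}$] $\bC_1:=\sup_x\sum_{\Delta\ni x}\sum_{\xi_\Delta}\norm{c_\Delta(\cdot,\xi_\Delta)}_\infty<\infty$.
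\item[$\mathbf{(L2)}$] $\sup_x\sum_y\gamma(x,y)<\infty$.
\item[$\mathbf{(R3)}$] $\bC_\gamma:=\sup_x\sum_y\ee^{\alpha\abs{x-y}}\gamma(x,y)<\infty$ for some $\alpha>0$.
\end{itemize}
Clearly $\mathbf{(R3)}$ implies $\mathbf{(L2)}$.

The only result about particle systems that we import is the theorem that constructs them \cite[Theorem~I.3.9]{Lig05}, which is valid on any countable set of sites. Under $\mathbf{(L1)}$ and $\mathbf{(L2)}$ it states the following. The closure of the operator \eqref{eq:generator} on $D(\Omega)$ generates a Markov semigroup $(S(t))_{t\ge0}$ on $C(\Omega)$, this semigroup maps $D(\Omega)$ into itself, and for $f\in D(\Omega)$
\begin{equation}\label{eq:liggett}
\delta_y(S(t)f)\le\big(\ee^{t\Gamma}\delta_\cdot f\big)(y),
\qquad\text{where}\quad
\Gamma b(y):=\sum_x b(x)\gamma(x,y),\quad b\in\ell^1(\Z).
\end{equation}

\subsection{Absence of time-translation symmetry breaking}
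The stationary measures, the measures on periodic orbits and the attractor are
\begin{align*}
\mathscr S&:=\{\nu\colon\nu S(t)=\nu\text{ for all }t\ge0\},\\
\mathscr O&:=\{\nu\colon\nu S(t)=\nu\text{ for some }t>0\},\\
\mathscr A&:=\{\nu\colon\mu S(t_n)\to\nu\text{ for some }\mu\in\mathcal M_1(\Omega)\text{ and }t_n\uparrow\infty\}.
\end{align*}
One always has $\mathscr S\subset\mathscr O\subset\mathscr A$. In the terminology of \cite{JK26}, time-translation symmetry is broken in the strong sense if $\mathscr O\neq\mathscr S$ and in the weak sense if $\mathscr A\ne\mathscr S$. The system is \emph{ergodic} if $\mu S(t)$ converges to the same limit for every $\mu$. Under $\mathbf{(R3)}$ we put
\[
v:=\frac{\bC_\gamma+1}{\alpha},\qquad W(f):=\sum_x\ee^{\alpha\abs x}\delta_xf .
\]

\begin{theorem}[Absence of time-translation symmetry breaking]\label{thm:main}
Assume $\mathbf{(L1)}$ and $\mathbf{(R3)}$. Then, for every local $f$ and every $t>0$,
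\begin{equation}\label{eq:rate}
\norm{S(t)\LL f}_\infty^2\le\frac{2v\,\big(2\bC_1\norm f_\infty^2+\bC_1^2W(f)^2\big)}{\log(1+2vt)}.
\end{equation}
Moreover $\mathscr A=\mathscr O=\mathscr S$, and the system is ergodic if $\abs{\mathscr S}=1$.
\end{theorem}

This contains \cite[Theorem~2.5]{JK26}, which has two more hypotheses. One of them, $\mathbf{(R2)}$, holds automatically for exponential weights. The other, $\mathbf{(R1)}$, bounds the diameter of the update regions, and we do not need it. The order $(\log t)^{-1/2}$ in \eqref{eq:rate} is also that of the entropy term in their proof.

\subsection{Power-law interactions}
For $k\ge1$ let $\bar\gamma(k):=\sup_x\sum_{y\colon\abs{y-x}\ge k}\gamma(x,y)$.

\begin{theorem}[Power-law decay]\label{thm:power}
Assume $\mathbf{(L1)}$ and $\sum_{k\ge1}k^2\bar\gamma(k)<\infty$. Then $\mathscr A=\mathscr O=\mathscr S$, and the system is ergodic if $\abs{\mathscr S}=1$.
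\end{theorem}

The hypothesis on $\bar\gamma$ implies $\mathbf{(L2)}$, and it holds if $\gamma(x,y)\le C\abs{x-y}^{-\beta}$ with $\beta>4$. In the example \eqref{eq:example} one has $\gamma(x,y)\le\abs{J_{x,y}}$.

\section{Proof strategy}\label{sec:strategy}

Consider first a finite Markov chain with generator $L$, semigroup $P(t)$ and total jump rate at most $\mathbf c$. The Cauchy--Schwarz inequality gives $(Lg)^2\le\mathbf c\,Q(g)$, where $Q(g)=L(g^2)-2gLg$. With $f_s=P(s)f$, we get for every $s\in[0,t]$
\[
(P(t)Lf)^2=(P(t-s)Lf_s)^2\le\mathbf c\,P(t-s)Q(f_s).
\]
The left side does not depend on $s$. The integral of the right side over $[0,t]$ is $\mathbf c$ times the variance $P(t)[f^2]-(P(t)f)^2$. Hence $(P(t)Lf)^2\le\mathbf c\norm f_\infty^2/t$.

A particle system has infinite total jump rate. However, up to a small error, $S(s)f$ depends only on the spins in $[-vs,vs]$, and these are updated at a total rate $\mathbf c(s)$ of order $1+s$. Dividing by $\mathbf c(s)$ before integrating replaces $t/\mathbf c$ by $\int_0^t\dd s/\mathbf c(s)$, which still diverges.

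\section{The attractor property}\label{sec:proof}

We start with the light cone.

\begin{lemma}[Light cone]\label{lem:cone}
Assume $\mathbf{(L1)}$ and $\mathbf{(R3)}$. For local $f$ and $s\ge0$,
\[
\sum_{\abs x>vs}\delta_x(S(s)f)\le\ee^{-s}\,W(f).
\]
\end{lemma}

\begin{proof}
Since $\sum_y\gamma(x,y)\ee^{\alpha\abs y}\le\bC_\gamma\ee^{\alpha\abs x}$, the operator $\Gamma$ has norm at most $\bC_\gamma$ on $\ell^1(\Z)$ with weight $\ee^{\alpha\abs x}$. So \eqref{eq:liggett} gives $W(S(s)f)\le\ee^{\bC_\gamma s}W(f)$. The sum in question is at most $\ee^{-\alpha vs}W(S(s)f)$, and $\alpha v=\bC_\gamma+1$.
\end{proof}

The next estimate is the core of the argument.

\begin{proposition}[Variance bound]\label{prop:variance}
Assume $\mathbf{(L1)}$ and $\mathbf{(L2)}$. Let $f\in D(\Omega)$, and let $r,\varepsilon\colon[0,\infty)\to[0,\infty)$ be continuous functions with $\sum_{\abs x>r(s)}\delta_x(S(s)f)\le\varepsilon(s)$ for all $s$. Then, for all $t>0$,
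\[
\norm{S(t)\LL f}_\infty^2\int_0^t\frac{\dd s}{2r(s)+1}
\le2\bC_1\norm f_\infty^2+2\bC_1^2\int_0^t\frac{\varepsilon(s)^2}{2r(s)+1}\,\dd s.
\]
\end{proposition}

\begin{proof}
If $g\in D(\Omega)$, then $g^2\in D(\Omega)$ because $\delta_x(g^2)\le2\norm g_\infty\delta_xg$, and
\[
Q(g)(\eta):=\big(\LL(g^2)-2g\LL g\big)(\eta)=\sum_{\Delta}\sum_{\xi_\Delta}c_\Delta(\eta,\xi_\Delta)\big[g(\xi_\Delta\eta_{\Delta^c})-g(\eta)\big]^2\ge0 .
\]
Given $r\ge0$, split the sum defining $\LL g$ according to whether $\Delta$ meets $[-r,r]$. The updates that meet it have total rate at most $\bC_1(2r+1)$, and to these we apply the Cauchy--Schwarz inequality. For the others we use $\abs{g(\xi_\Delta\eta_{\Delta^c})-g(\eta)}\le\sum_{x\in\Delta}\delta_xg$ and $\mathbf{(L1)}$. This gives, pointwise on $\Omega$,
\begin{equation}\label{eq:cs}
\abs{\LL g}\le\sqrt{\bC_1(2r+1)\,Q(g)}+\bC_1\sum_{\abs x>r}\delta_xg .
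\end{equation}

Now fix $\eta$ and $t$. For $s\in[0,t]$ put $f_s:=S(s)f\in D(\Omega)$ and
\[
\varphi(s):=S(t-s)[f_s^2](\eta)\in\big[0,\norm f_\infty^2\big].
\]
The map $s\mapsto f_s^2$ is differentiable in the supremum norm with derivative $2f_s\LL f_s$, and it takes values in the domain of $\LL$. By the product rule for semigroups,
\[
-\varphi'(s)=S(t-s)\big[\LL(f_s^2)-2f_s\LL f_s\big](\eta)=S(t-s)[Q(f_s)](\eta)\ge0.
\]
On the other hand, $S(t)\LL f=S(t-s)\LL f_s$ for every $s\in[0,t]$. Jensen's inequality and the square of \eqref{eq:cs}, with $g=f_s$ and $r=r(s)$, therefore yield
\[
\big(S(t)\LL f(\eta)\big)^2\le S(t-s)\big[(\LL f_s)^2\big](\eta)\le-2\bC_1(2r(s)+1)\,\varphi'(s)+2\bC_1^2\varepsilon(s)^2 .
\]
Divide by $2r(s)+1$, integrate over $[0,t]$, and use $\int_0^t-\varphi'(s)\,\dd s\le\varphi(0)-\varphi(t)\le\norm f_\infty^2$. The supremum over $\eta$ gives the claim.
\end{proof}

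\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cone} we may take $r(s)=vs$ and $\varepsilon(s)=\ee^{-s}W(f)$ in Proposition~\ref{prop:variance}. The integral on the left equals $\log(1+2vt)/(2v)$, and the one on the right is at most $W(f)^2/2$. This proves \eqref{eq:rate}.

From here on we only use that $\norm{S(t)\LL f}_\infty\to0$ for all local $f$. Suppose that $\mu S(t_n)\to\nu$ with $t_n\uparrow\infty$, and let $\tau>0$. Since $S(\tau)f$ is continuous,
\[
\abs{\nu(S(\tau)f)-\nu(f)}
=\lim_{n\to\infty}\Big|\int_0^\tau\mu\big(S(u)S(t_n)\LL f\big)\,\dd u\Big|
\le\tau\lim_{n\to\infty}\norm{S(t_n)\LL f}_\infty=0 .
\]
Local functions are dense in $C(\Omega)$, so $\nu\in\mathscr S$. Thus $\mathscr A=\mathscr O=\mathscr S$. If $\mathscr S=\{\nu\}$, then $\nu$ is the only limit point of $\mu S(t)$, and compactness of $\mathcal M_1(\Omega)$ gives $\mu S(t)\to\nu$ for every $\mu$.
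\end{proof}

\section{Extension to power-law interactions}\label{sec:power}

In this section we work under the assumptions of Theorem~\ref{thm:power}. Only Lemma~\ref{lem:cone} has to be replaced. We do this with the basic coupling \cite[Section~III.1]{Lig05}, following the discrepancy closest to the origin. Let $(Y_s)_{s\geq0}$ be the compound Poisson process with $Y_0=0$ that jumps by $k\ge1$ at rate $2\bar\gamma(k)$.

\begin{lemma}[Motion of the closest discrepancy]\label{lem:front}
If $f$ depends only on the spins in $[-n,n]$, where $n\in\N$, then for all $x\in\Z$ and $s\ge0$
\[
\delta_x(S(s)f)\le2\norm f_\infty\,\PP(n+Y_s\ge\abs x).
\]
\end{lemma}

\begin{proof}
Let $\LL_m$ retain only the updates with $\Delta\subset[-m,m]$. By $\mathbf{(L1)}$ and dominated convergence, $\LL_mg\to\LL g$ uniformly for every $g\in D(\Omega)$. By the Trotter--Kurtz theorem \cite[Theorem~I.2.12]{Lig05}, convergence of Markov generators on a core of the limit implies strong convergence of the semigroups. Deleting updates does not increase $\gamma$, so it suffices to prove the bound for each $\LL_m$, with the same process $Y$. We drop $m$ from the notation.

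Run two copies $\eta_s,\zeta_s$ from configurations that differ exactly at $x$. Each update $(\Delta,\xi_\Delta)$ is performed in both copies at the smaller of its two rates, and at the excess rate in only the copy with the larger rate. The pair is a Markov chain with finitely many states. Put
\[
N_s:=\min\{\abs y\colon\eta_s(y)\ne\zeta_s(y)\},\qquad p_j(s):=\PP(N_s\le j),\quad j\in\N_0,
\]
with $\min\emptyset=\infty$, a value that is absorbing. If $j<N_s<\infty$, a discrepancy can appear in $[-j,j]$ only through an update that meets $[-j,j]$ and acts on one copy alone. The total rate of such updates is at most
\begin{align*}
\sum_{\abs z\le j}\sum_{\Delta\ni z}\sum_{\xi_\Delta}\abs{c_\Delta(\eta_s,\xi_\Delta)-c_\Delta(\zeta_s,\xi_\Delta)}
&\le\sum_{\abs z\le j}\sum_{\abs y\ge N_s}\gamma(z,y)\\
&\le\sum_{\abs z\le j}\bar\gamma(N_s-\abs z)\le2\sum_{k\ge N_s-j}\bar\gamma(k).
\end{align*}
Taking expectations gives
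\[
p_j'(s)\le2\sum_{k\ge1}\bar\gamma(k)\big(p_{j+k}(s)-p_j(s)\big)=:(Ap(s))_j .
\]
Here $A$ is the generator of $Y$. It is bounded on $\ell^\infty(\N_0)$ and its semigroup preserves positivity, so $u\mapsto\ee^{(s-u)A}p(u)$ is non-increasing on $[0,s]$ in each coordinate. Since $p_j(0)=\mathbf 1\{j\ge\abs x\}$, we obtain
\[
p_n(s)\le\big(\ee^{sA}p(0)\big)_n=\PP(n+Y_s\ge\abs x).
\]
Finally, $\abs{\EE f(\eta_s)-\EE f(\zeta_s)}\le2\norm f_\infty\,p_n(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $f$ and $n$ be as in Lemma~\ref{lem:front}. The variable $Y_s$ has mean $as$ and variance $\sigma^2s$, where $a=2\sum_kk\bar\gamma(k)$ and $\sigma^2=2\sum_kk^2\bar\gamma(k)$ are finite. Fix $K>0$ and set $r(s)=n+1+(a+K)s$. We sum the bound of Lemma~\ref{lem:front} and use $(z-w)^+\le z^2/(4w)$ for $w>0$. For $s>0$ this gives
\[
\sum_{\abs x>r(s)}\delta_x(S(s)f)
\le4\norm f_\infty\,\EE\big(n+Y_s-\lfloor r(s)\rfloor\big)^+
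\le4\norm f_\infty\,\EE(Y_s-as-Ks)^+
\le\frac{\sigma^2\norm f_\infty}{K},
\]
and for $s=0$ the sum vanishes. So Proposition~\ref{prop:variance} applies with the constant function $\varepsilon=\sigma^2\norm f_\infty/K$. As $\int_0^\infty\dd s/(2r(s)+1)=\infty$, it yields
\[
\limsup_{t\to\infty}\norm{S(t)\LL f}_\infty^2\le2\bC_1^2\sigma^4\norm f_\infty^2/K^2 .
\]
Letting $K\to\infty$ shows that $\norm{S(t)\LL f}_\infty\to0$. The second paragraph of the proof of Theorem~\ref{thm:main} now applies without change.
\end{proof}

\section{Outlook}\label{sec:outlook}

Jahnel and K\"oppl expect the attractor property to hold whenever $\gamma(x,y)\le C\abs{x-y}^{-\beta}$ with $\beta>2$. They point to counterexamples for $\beta\in(1,2)$ \cite{JK25}, and they announce a separate treatment of random-range models \cite[Section~7]{JK26}. Theorem~\ref{thm:power} confirms their expectation for $\beta>4$. It says nothing about $2<\beta\le4$, where the bound $\bar\gamma(k)\le C'k^{1-\beta}$ no longer ensures that $Y$ has finite variance.

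On $\Z^d$ the light cone at time $s$ contains of the order of $(1+s)^d$ sites, and $\int_0^\infty(1+s)^{-d}\,\dd s$ is finite for $d\ge2$. Like the entropy method, the variance bound therefore does not decide the two-dimensional case.

\end{document}
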